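# Weighted diagonal products at bounded rank and the generalized 100 Swiss Francs problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge k\ge1$ and $s>t\ge0$, we determine the maximum of $\prod_i a_{ii}^s\prod_{i\ne j}a_{ij}^t$ over nonnegative $n\times n$ matrices of rank at most $k$ and prescribed total sum, and we find all maximizers. The bound holds under the weaker hypothesis that $A+A^{\mathsf T}$ has at most $k$ positive eigenvalues. The endpoint $t=0$ strengthens Lavi's theorem on diagonal products of stochastic matrices. The case $k=2$ proves a conjecture of Zhu, Jiang and Gao that generalizes Sturmfels' 100 Swiss Francs problem. We also prove their companion conjecture for $s<t$.

## 1. Introduction

Let $\mathbf 1$ be the all-ones vector and let $E=\mathbf 1\mathbf 1^{\mathsf T}$. Let $J_p$ be the $p\times p$ matrix with all entries $1/p$. Fix $1\le k\le n$ and put $q=\lfloor n/k\rfloor$. Write $n=n_1+\dots+n_k$ with every $n_a\in\{q,q+1\}$.

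A **balanced block matrix** is a matrix $P^{\mathsf T}(J_{n_1}\oplus\dots\oplus J_{n_k})P$, where $P$ is a permutation matrix. Its diagonal product is $D_{n,k}=\prod_a n_a^{-n_a}$. For a nonnegative matrix $A$, put
$$L_{s,t}(A)=\prod_i a_{ii}^{\,s}\prod_{i\ne j}a_{ij}^{\,t},\qquad 0^0=1.$$

### Previous results

Lavi [4] proved that a row- or column-stochastic matrix of rank at most $k$ satisfies $\prod_i a_{ii}\le D_{n,k}$, with equality exactly for balanced block matrices. He then proved a packing theorem [5]: the diagonal entries can be split into $k$ groups, each of sum at most one. This characterizes the attainable diagonals and extends the product bound to complex matrices. These results settle the maximization of $L_{s,0}$ for stochastic matrices of bounded rank.

For $t>0$, the function $L_{s,t}$ is the likelihood of a contingency table with diagonal counts $s$ and off-diagonal counts $t$. The instance $(n,k,s,t)=(4,2,4,2)$ is Sturmfels' *100 Swiss Francs problem*. After partial results of Fienberg, Hersh, Rinaldo and Zhou [1], it was solved by Zhu, Jiang and Gao [3].

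The final section of [3] conjectures the rank-two maximizer in three settings:

- $n=4$ and $s>t>0$;
- all $n$ and $s>t>0$;
- all $n$ and $0<s\le t$.

To my knowledge these conjectures have remained open.

### New results

**Theorem 1.** *Let $s>t\ge0$ and $w=s+(n-1)t$. Let $A$ be a nonnegative $n\times n$ matrix whose entries sum to $n$. Suppose that $A+A^{\mathsf T}$ has at most $k$ positive eigenvalues, as is the case if $\operatorname{rank}A\le k$. Then*
$$L_{s,t}(A)\le w^{-nw}\;t^{\,t(n^2-\sum_a n_a^2)}\prod_{a=1}^k\Big(t+\frac{s-t}{n_a}\Big)^{n_a(s-t)+tn_a^2}. \tag{1}$$
*If $t>0$, or if $\operatorname{rank}A\le k$, equality holds exactly when*
$$A=\frac{(s-t)B+tE}{w}\quad\text{for a balanced block matrix }B. \tag{2}$$
*If $t=0$, equality holds exactly when $(A+A^{\mathsf T})/2$ is a balanced block matrix.*

The rank hypothesis implies the eigenvalue hypothesis because the quadratic form of $A+A^{\mathsf T}$ vanishes on $\ker A$.

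Taking $(s,t)=(1,0)$ recovers the main theorem of [4] with its equality cases. Its versions for other diagonals and other row sums follow by permuting columns and rescaling. Theorem 1 goes further in two ways.

- **It treats every ratio $t/s\in[0,1)$ at every rank.** The matrices (2) have only $k$ distinct rows, so they have nonnegative rank $k$. After division by $n$ they are therefore exactly the maximum likelihood estimates in the latent class model with $k$ classes. The case $k=2$ proves the first two conjectures of [3].
- **It replaces rank by the number of positive eigenvalues.** This strengthens the product bound even at $t=0$. For example, for small $\varepsilon>0$ the doubly stochastic matrix $(1+\varepsilon)B-\varepsilon I$ is nonsingular, so the rank bound on its diagonal product is $1$. Theorem 1 gives $D_{n,k}$.

The next theorem proves the third conjecture of [3]. Its boundary case $s=t$ is the arithmetic–geometric mean inequality (AM–GM).

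**Theorem 2.** *Let $n\ge2$ and $0<s<t$. Among nonnegative $n\times n$ matrices of rank at most two with total sum $n$, the maximizers of $L_{s,t}$ are exactly*
$$J_n-\frac{t-s}{n(t+s)}(e_i-e_j)(e_i-e_j)^{\mathsf T},\qquad i\ne j.$$

We make no claim for $s<t$ at higher rank.

### Method

Symmetrizing a matrix cannot decrease $L_{s,t}$. It can increase the rank, but it preserves the eigenvalue hypothesis. We then differentiate the optimal value with respect to $s/t$. This reduces the problem to a sharp bound on the diagonal product of a maximizer, which we prove by combining a spectral inequality with an inequality for each entry and an inequality for each row.

The use of a Frobenius-norm bound together with a chord of the logarithm comes from [4]. For likelihood equations under rank constraints in general, see [2].

## 2. Maximizers and a deformation principle

For $c>-1$ and a symmetric matrix $X$ with positive entries, define
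$$d(X)=\sum_i\log x_{ii},\qquad \ell_c(X)=c\,d(X)+\sum_{i,j}(\log x_{ij}-x_{ij}).$$
Let $\mathcal P_k$ be the set of such matrices with at most $k$ positive eigenvalues. Let $\mathcal N$ be the set of those with at most one negative eigenvalue. In this section $\mathcal C$ denotes either set.

The eigenvalue conditions are closed, and $\ell_c\to-\infty$ when any entry tends to $0$ or $\infty$. Hence $\ell_c$ attains its maximum on $\mathcal C$.

For $z>-1$ put
$$y(z)=\frac z{1+z},\qquad m(z)=\frac{z^2}{1+z}\ge0.$$

**Lemma 3.** *Let $X$ maximize $\ell_c$ on $\mathcal C$. Put $Z=X-E$, $z_i=z_{ii}$, $y_i=y(z_i)$ and $m_{ij}=m(z_{ij})$. Let $\Delta$ be the Laplacian matrix with quadratic form $\xi^{\mathsf T}\Delta\xi=\sum_{i<j}m_{ij}(\xi_i-\xi_j)^2$. Then*
$$Z\mathbf 1=c\mathbf 1,\qquad \sum_jm_{ij}=cy_i,\qquad Z^2=(cI-\Delta)Z. \tag{3}$$
*If $c>0$, then every $z_i$ is positive and*
$$z_{ij}(2+z_i+z_j)\le z_i+z_j+2z_iz_j. \tag{4}$$
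*In particular, in this case $z_{ij}\le(z_i+z_j)/2$.*

*Proof.* The gradient of $\ell_c$ at $X$ is the symmetric matrix $G$ with
$$g_{ij}=\frac1{x_{ij}}-1+\frac{c\,\delta_{ij}}{x_{ii}}.$$
For any real matrix $H$ and small $|\varepsilon|$, the matrix $(I+\varepsilon H)X(I+\varepsilon H)^{\mathsf T}$ lies in $\mathcal C$, by Sylvester's law of inertia. Differentiating at $\varepsilon=0$ gives $GX=0$. In entries,
$$\sum_l\frac{x_{jl}}{x_{il}}+c\,\frac{x_{ij}}{x_{ii}}=\sum_lx_{jl}. \tag{5}$$

Taking $i=j$ gives $X\mathbf 1=(n+c)\mathbf 1$. Thus $Z\mathbf 1=c\mathbf 1$, $G\mathbf 1=0$ and $GZ=0$.

The matrix $Z+G$ has entries $m_{ij}+c\delta_{ij}/(1+z_i)$ and row sums $c$. This gives the second identity in (3) and shows that $Z+G=cI-\Delta$. Multiplying on the right by $Z$ gives the third.

Now let $c>0$. No row of $Z$ is zero, so the second identity gives $z_i>0$. Add (5) to the same equation with $i$ and $j$ exchanged, and use $x+1/x\ge2$. The result is $x_{ij}(1/x_{ii}+1/x_{jj})\le2$, which is (4). The last assertion follows from $2z_iz_j\le(z_i+z_j)^2/2$. ∎

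**Lemma 4.** *Let $\mathcal I$ be $[0,\infty)$ or $(-1,0]$. Let $(X_c)_{c\in\mathcal I}$ be a smooth family in $\mathcal C$ with*
$$X_0=E,\qquad \frac{\mathrm d}{\mathrm dc}\,\ell_c(X_c)=d(X_c).$$
*Suppose that for every nonzero $c\in\mathcal I$, every maximizer $X$ of $\ell_c$ on $\mathcal C$ satisfies $c\,d(X)\le c\,d(X_c)$. Then, for every such $c$, the matrix $X_c$ is a maximizer, and every maximizer satisfies $d(X)=d(X_c)$.*

*Proof.* The function $V(c)=\max_{\mathcal C}\ell_c$ is finite and convex on $(-1,\infty)$, hence locally Lipschitz. If $X$ is a maximizer at $c$, the affine function $c'\mapsto\ell_{c'}(X)$ touches $V$ from below at $c$. So $V'(c)=d(X)$ wherever $V$ is differentiable.

Since $\log x-x$ is largest at $x=1$, we have $V(0)=\ell_0(E)$. Integrating from $0$ to $c$ and using the hypothesis gives $V(c)\le\ell_c(X_c)$. Equality follows because $X_c\in\mathcal C$.

Thus $V$ is differentiable at every nonzero $c\in\mathcal I$, with derivative $d(X_c)$. This proves the last assertion. ∎

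## 3. Scalar inequalities

Fix $c>0$ and put
$$u=\frac cq,\qquad v=\frac c{q+1},\qquad \kappa=\frac{u-v}{\log(1+u)-\log(1+v)}.$$
Then $u-v=v/q$ and $1+v<\kappa<1+u$. Choose the constant $C$ so that the strictly convex function
$$\Phi(z)=z+C-\kappa\log(1+z)$$
vanishes at $u$ and $v$. It is positive outside $[v,u]$, so $C=\Phi(0)>0$. For $z>0$ put $\Psi(z)=\Phi(z)/y(z)$.

**Lemma 5.** *The function $\Psi$ is convex, and*
$$\Psi(z)=(z-u)(z-v)\frac{R(z)}z, \tag{6}$$
*where $R$ is smooth, positive and increasing, and $R(z)/z$ is decreasing. Moreover $R(v)\le\frac12$ and $R(u)\le\frac{q+1}{2q+1}$.*

*Proof.* We have
$$\Psi(z)=1+z+C+\frac Cz-\kappa\int_0^1\frac{1+z}{1+\tau z}\,d\tau.$$
The integrand is concave in $z$, so $\Psi$ is convex.

The function $\Phi/\kappa$ is the chord of $\log(1+z)$ through $u$ and $v$, minus $\log(1+z)$. Apply this to the representation $\log(1+z)=\int_0^\infty\big(\frac1{1+\tau}-\frac1{1+z+\tau}\big)d\tau$. We obtain (6) with
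$$R(z)=\kappa\int_0^\infty\frac{1+z}{1+z+\tau}\cdot\frac{d\tau}{(1+u+\tau)(1+v+\tau)}.$$
Thus $R$ increases and $R(z)/(1+z)$ decreases. Hence $R(z)/z$ decreases too.

Computing $\Phi'(u)$ and $\Phi'(v)$ from both formulas gives
$$(u-v)R(u)=1+u-\kappa,\qquad (u-v)R(v)=\kappa-1-v.$$
So $R(u)+R(v)=1$. The two bounds now follow from $R(v)\le R(u)\le(u/v)R(v)$. ∎

**For the rest of this section assume $q\ge2$.** Then $R(u)\le3/5$. Put
$$h=(u-v)R(u)=\frac vqR(u)\le\frac{3v}{10}.$$
Define a continuous function on $[0,\infty)$ by
$$\Omega(\zeta)=\begin{cases}(\zeta^*-v)R(\zeta^*),&0\le\zeta\le v,\quad\text{where }\zeta^*=(c-\zeta)/q,\\ \Psi(\zeta),&v\le\zeta\le u,\\ h(1-u/\zeta),&\zeta\ge u.\end{cases}$$
In the first case $\zeta^*\in[v,u]$, with $\zeta^*-v=(v-\zeta)/q$ and $u-\zeta^*=\zeta/q$.

The function $\Omega$ decreases from $h$ to $0$ on $[0,v]$, is nonpositive on $[v,u]$, and increases from $0$ towards $h$ on $[u,\infty)$. In particular, $\Omega\le h$.

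**Lemma 6 (row inequality).** *If $\zeta_1,\dots,\zeta_n\ge0$ sum to $c$, then $\sum_j\zeta_j\Omega(\zeta_j)\ge0$.*

*Proof.* Put $\omega(\zeta)=\zeta\Omega(\zeta)$. On $[v,u]$ we have $\omega=(1+\zeta)\Phi$. Therefore $\omega''=2-\kappa/(1+\zeta)\ge0$ there, since $\kappa<1+u\le2(1+v)$. Beyond $u$, the function $\omega$ is linear with slope $h=\omega'(u)$. So $\omega$ is convex on $[v,\infty)$.

On $[0,v]$, formula (6) gives
$$\omega(\zeta)=-q\,\omega\big((c-\zeta)/q\big), \tag{7}$$
so $\omega$ is concave there.

If two of the numbers lie in $(0,v)$, move them apart, preserving their sum, until one reaches $0$ or $v$. This does not increase $\sum_j\omega(\zeta_j)$. We may therefore assume that $N\ge1$ of the numbers are at least $v$, and that the rest vanish except possibly for one number $\zeta\in[0,v)$. By Jensen's inequality the sum is at least
$$\omega(\zeta)+N\omega(\mu),\qquad \mu=(c-\zeta)/N\ge v.$$

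If $N\ge q+1$, then $\zeta=0$ and $\mu=v$, and this expression is zero. If $N=q$, it is zero by (7). If $N<q$, then $\mu>qv/(q-1)>u$, and both terms are nonnegative. ∎

**Lemma 7.**

(a) *$\Omega\le\Psi$ on $(0,\infty)$.*

(b) *$\Omega(\zeta)+\zeta/2$ is nondecreasing.*

(c) *$\Omega(\rho\zeta)-\Omega(\zeta)\le\frac3{10}\zeta\log\rho$ for $\zeta>0$ and $\rho\ge1$.*

*Proof.* (a) For $\zeta\ge u$, use (6) and $(\zeta-v)R(\zeta)\ge h$. For $\zeta\le v$ we have $R(\zeta)/\zeta\ge R(\zeta^*)/\zeta^*$. We also have $q(u-\zeta)\ge\zeta^*$, since this rearranges to $\zeta\le v$. Hence $\Psi(\zeta)\ge(v-\zeta)R(\zeta^*)/q=\Omega(\zeta)$.

(b) Since $R(z)/z$ decreases, $R'(z)\le R(z)/z$. On $(0,v)$ this gives
$$-\Omega'(\zeta)\le\frac{R(\zeta^*)}q\Big(1+\frac{\zeta^*-v}{\zeta^*}\Big)\le\frac3{10}\cdot\frac43<\frac12.$$
On $(v,u)$, convexity gives $\Omega'\ge\Psi'(v)=-R(v)/q\ge-1/4$. Beyond $u$, the function $\Omega$ increases.

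(c) It suffices to prove the bound with $h/v$ in place of $3/10$. For $\tau>v$ we have $\tau\Omega'(\tau)\le h$. On $(v,u]$ this follows from $\Psi'\le\Psi'(u)=h/u$, and beyond $u$ it is immediate. Integration settles the case $\zeta\ge v$.

Now let $x=\zeta/v<1$. If $\rho\zeta\le u$, then $\Omega(\rho\zeta)\le\Omega(\zeta)$. Otherwise $\Omega(\rho\zeta)\le h(1-1/(\rho x))$. Also $R(\zeta^*)\ge R(u)\zeta^*/u$, so
$$\Omega(\zeta)\ge h(1-x)(1-\zeta/c)\ge h(1-x)^2.$$
Using $1-1/b\le\log b$ with $b=\rho x^2$, we conclude that
$$\Omega(\rho\zeta)-\Omega(\zeta)\le hx\Big(2-x-\frac1{\rho x^2}\Big)\le hx\,(1-x+2\log x+\log\rho)\le hx\log\rho.\qquad∎$$

Write $\log^+x=\log\max(1,x)$.

**Lemma 8 (entry inequality).** *Let $\alpha,\beta>0$ and $z>-1$ satisfy $z(2+\alpha+\beta)\le\alpha+\beta+2\alpha\beta$. Then*
$$\Psi(\alpha)+\Psi(\beta)+\alpha+\beta-2z+\log^+\frac{z^2}{\alpha\beta}\ \ge\ \Omega\Big(\frac{m(z)}{y(\alpha)}\Big)+\Omega\Big(\frac{m(z)}{y(\beta)}\Big). \tag{8}$$

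*Proof.* Assume $\alpha\le\beta$, and put
$$\sigma=\alpha+\beta,\qquad g=\sqrt{\alpha\beta},\qquad \zeta_1=\frac{m(z)}{y(\alpha)}\ \ge\ \zeta_2=\frac{m(z)}{y(\beta)}.$$
As in Lemma 3, the hypothesis implies $z\le\sigma/2$.

Let $\Theta(x)=\Psi(x)+x/2$ and $\Theta_*(\zeta)=\inf_{x>\zeta}\Theta(x)$. The function $\Theta_*$ is convex and nondecreasing. By Lemma 7(a,b),
$$h\le\Omega(\zeta)+\zeta/2\le\Theta_*(\zeta)\le\Theta(\zeta)\qquad(\zeta>0). \tag{9}$$
Without its logarithmic term, the left side of (8) is
$$F=\Theta(\alpha)+\Theta(\beta)+\sigma/2-2z.$$
If $z\le\sigma/4$, then $F\ge2h$, and (8) follows from $\Omega\le h$. So assume $z>\sigma/4$.

Suppose that positive numbers $\eta_1,\eta_2$ satisfy
$$\max(\eta_1,\eta_2)\le\beta,\qquad 4z-\sigma\le\eta_1+\eta_2\le\sigma. \tag{10}$$
Then $(\eta_1,\eta_2)$ is weakly majorized by $(\beta,\alpha)$. Consequently $\Theta_*(\eta_1)+\Theta_*(\eta_2)\le\Theta_*(\alpha)+\Theta_*(\beta)$. By (9) and (10),
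$$F\ge\Omega(\eta_1)+\Omega(\eta_2)+\tfrac12(\eta_1+\eta_2+\sigma)-2z\ge\Omega(\eta_1)+\Omega(\eta_2). \tag{11}$$

*Case 1: $z\le g$.* Take $\eta_i=\zeta_i$. Since $m(z)\le m(g)$,
$$\zeta_1\le\frac{\beta(1+\alpha)}{1+g}\le\beta,\qquad \zeta_1+\zeta_2\le\frac{\sigma+2g^2}{1+g}\le\sigma.$$
Also
$$\alpha\beta\zeta_1\zeta_2=z^4\,\frac{(1+\alpha)(1+\beta)}{(1+z)^2}\ge z^4,$$
so $\sigma+\zeta_1+\zeta_2\ge4z$ by AM–GM. Thus (10) holds, and (11) proves (8).

*Case 2: $z>g$.* The hypothesis gives $z(2+\sigma)<\sigma+2z^2$, that is, $(\sigma-2z)(1-z)>0$. Hence $z<1$. Put $\rho=z^2/g^2>1$ and $\eta_i=\zeta_i/\rho$. Then
$$\eta_2\le\eta_1=\frac{\beta(1+\alpha)}{1+z}\le\beta,\qquad \eta_1+\eta_2=\frac{\sigma+2g^2}{1+z}\le\sigma.$$
The hypothesis also gives $\eta_1+\eta_2\ge z(2+\sigma)/(1+z)\ge2z\ge4z-\sigma$. So (10) and (11) hold.

Finally, $\eta_1+\eta_2\le(4z+2z^2)/(1+z)\le3$ because $z<1$. Lemma 7(c) therefore gives
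$$\Omega(\zeta_1)+\Omega(\zeta_2)\le\Omega(\eta_1)+\Omega(\eta_2)+\tfrac9{10}\log\rho\le F+\log\rho.\qquad∎$$

## 4. The diagonal of a maximizer

In this section $q\ge1$ is arbitrary again. For a balanced block matrix $B$, put
$$d_0=d(E+cB)=\sum_an_a\log(1+c/n_a).$$

**Proposition 9.** *Let $c>0$, and let $X$ maximize $\ell_c$ on $\mathcal P_k$. Then $d(X)\le d_0$. Equality implies that $X=E+cB$ for a balanced block matrix $B$.*

*Proof.* Use the notation of Lemma 3. The diagonal entries of $cB$ lie in $\{u,v\}$ and sum to $ck$. Thus $\kappa d_0=ck+nC$, and
$$\kappa\big(d_0-d(X)\big)=\sum_i\Phi(z_i)+ck-\operatorname{tr}Z. \tag{12}$$

**Step 1: a spectral inequality.** Since $E$ is positive semidefinite, $Z=X-E$ has $k'\le k$ positive eigenvalues. Let $|Z|=(Z^2)^{1/2}$. Summing over the eigenvalues $\lambda$ of $Z$ gives
$$\begin{aligned}\delta&:=c^2k-c\operatorname{tr}Z-c\operatorname{tr}|Z|+\sum_{i,j}z_{ij}^2\\&=c^2(k-k')+\sum_{\lambda>0}(\lambda-c)^2+\sum_{\lambda<0}\lambda^2\ \ge0.\end{aligned} \tag{13}$$

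Put $r_i=|Z|_{ii}/z_i\ge1$. Cauchy–Schwarz in the spectral decomposition gives $z_{ij}^2\le|Z|_{ii}|Z|_{jj}$. Hence
$$r_i+r_j-2\ge\log(r_ir_j)\ge\log^+\frac{z_{ij}^2}{z_iz_j}. \tag{14}$$

By (3), $cz_i=\sum_jm_{ij}(1+z_i)\ge\sum_jm_{ij}$. Also $z_{ij}^2=m_{ij}(1+z_{ij})$. Therefore
$$\begin{aligned}c(ck-\operatorname{tr}Z)&=\delta+\sum_icz_i(r_i-1)+\sum_{i,j}m_{ij}(z_i-z_{ij})\\&\ge\delta+\sum_{i,j}m_{ij}(z_i-z_{ij}+r_i-1).\end{aligned}$$
Again by (3), $c\Phi(z_i)=\sum_jm_{ij}\Psi(z_i)$. Substituting into (12) yields
$$c\kappa\big(d_0-d(X)\big)\ge\delta+T,\qquad T=\sum_{i,j}m_{ij}\big(\Psi(z_i)+z_i-z_{ij}+r_i-1\big). \tag{15}$$
We now show that $T\ge0$.

**Step 2: the case $q\ge2$.** Put $\zeta_{ij}=m_{ij}/y_i$, so that $\sum_j\zeta_{ij}=c$. Symmetrize the sum defining $T$ and apply (14) and Lemma 8, whose hypothesis is (4). With Lemma 6, this gives
$$T\ge\frac12\sum_{i,j}m_{ij}\big(\Omega(\zeta_{ij})+\Omega(\zeta_{ji})\big)=\sum_iy_i\sum_j\zeta_{ij}\Omega(\zeta_{ij})\ge0.$$

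**Step 3: the case $q=1$.** Here $u=c$ and $v=c/2$. By (3),
$$\sum_{j\ne i}m_{ij}=y_i(c-z_i),$$
so $z_i\le c$.

We claim that $z_{ij}\le v$ for $i\ne j$. We may assume $z_{ij}>0$ and $z_i\ge z_j$. Then $z_{ij}\le z_i$ by Lemma 3, and
$$z_{ij}^2\le m_{ij}(1+z_i)\le z_i(c-z_i)\le v^2.$$

Put $\varepsilon=2R(v)=cR(v)/v\in(0,1]$. Since $z_{ij}$ is at most both $(z_i+z_j)/2$ and $v$,
$$\frac{z_i+z_j}2-z_{ij}\ge\varepsilon\Big(\frac{z_i+z_j}2-v\Big)\qquad(i\ne j).$$
Drop the nonnegative terms $r_i-1$ from $T$, and use symmetry and (6):
$$\begin{aligned}T&\ge\sum_i\big[cy_i\Psi(z_i)+\varepsilon y_i(c-z_i)(z_i-v)\big]\\&=c\sum_iy_i(c-z_i)(z_i-v)\Big(\frac{R(v)}v-\frac{R(z_i)}{z_i}\Big).\end{aligned}$$
Every term is nonnegative because $R(z)/z$ decreases. Thus $d(X)\le d_0$ in all cases.

**Step 4: equality.** If $d(X)=d_0$, then $\delta=0$ by (15). By (13), $B:=Z/c$ is an orthogonal projection of rank $k$. The last identity in (3) becomes $\Delta B=0$.

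Hence each column of $B$ is constant on each connected component of the graph whose edges are the pairs with $b_{ij}\ne0$. The matrix $B$ vanishes between different components, is symmetric, and has row sums one. So, up to simultaneous permutation, it is a direct sum of $k$ matrices $J_p$.

Now (12) reads $\sum_i\Phi(z_i)=0$. For a positive integer $p$ we have $\Phi(c/p)\ge0$, with equality only if $p\in\{q,q+1\}$. Thus $B$ is balanced. ∎

## 5. Proof of Theorem 1

The right side of (1) is the value of $L_{s,t}$ at the matrices (2). Put $S=(A+A^{\mathsf T})/2$. We may assume $L_{s,t}(A)>0$.

### The case $t>0$

For a balanced block matrix $B$ and $c\ge0$, the matrix $X_c=E+cB$ lies in $\mathcal P_k$, and
$$\ell_c(X_c)=\sum_an_a(n_a+c)\log(1+c/n_a)-n(n+c).$$
Its derivative in $c$ is $d(X_c)$. By Lemma 4 and Proposition 9, for each $c>0$ the maximizers of $\ell_c$ on $\mathcal P_k$ are exactly the matrices $E+cB$ with $B$ balanced.

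Take $c=s/t-1$. By AM–GM, $L_{s,t}(A)\le L_{s,t}(S)$, with equality only if $A=S$. The matrix $(n+c)S$ lies in $\mathcal P_k$. Since the entries of $S$ sum to $n$,
$$\ell_c\big((n+c)S\big)=\frac1t\log L_{s,t}(S)+n(n+c)\big(\log(n+c)-1\big). \tag{16}$$
So $L_{s,t}(S)$ is largest exactly when $S=(E+cB)/(n+c)$, which is the matrix (2). This proves (1) and its equality statement.

### The case $t=0$

Here we use the following scalar fact, which combines Lemmas 2.2 and 3.1 of [4]. Let $\lambda_qx+\beta_q$ be the chord of $\log x$ through $1/(q+1)$ and $1/q$. Then every probability vector $p$ with largest entry $x$ satisfies
$$\log x\le\lambda_q\Big(2x-\sum_jp_j^2\Big)+\beta_q. \tag{17}$$
Note that $\lambda_q>0$ and $\lambda_qk+n\beta_q=\log D_{n,k}$.

Maximize $\sum_i\log b_{ii}-\sum_{i,j}b_{ij}$ over symmetric nonnegative matrices with positive diagonal and at most $k$ positive eigenvalues. The superlevel sets are compact, so a maximizer $B$ exists.

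Scaling row $i$ and column $i$ together shows that every row sum of $B$ is one. Congruence by $I+\varepsilon e_ie_j^{\mathsf T}$ is admissible for $\varepsilon\ge0$. Differentiating at $\varepsilon=0$ gives $2b_{ij}/b_{ii}-2\le0$. Thus $b_{ii}$ is the largest entry in its row, and (17) gives
$$\sum_i\log b_{ii}\le\lambda_q\operatorname{tr}(2B-B^2)+n\beta_q\le\lambda_qk+n\beta_q=\log D_{n,k}.$$
The second inequality holds because $2\lambda-\lambda^2$ is at most $1$, and is at most $0$ when $\lambda\le0$.

Balanced block matrices attain this value, so equality holds throughout. Hence $B$ is an orthogonal projection of rank $k$. The matrix $I-B$ is the Laplacian with edge weights $b_{ij}$, and $(I-B)B=0$. As in Step 4 above, $B$ is a direct sum of $k$ matrices $J_p$ up to simultaneous permutation. Strict convexity of $p\log p$ forces the sizes to be balanced.

The matrices $A$ and $S$ have the same diagonal and the same total sum. So (1) holds, with equality exactly when $S$ is a balanced block matrix.

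Finally, suppose that equality holds and $\operatorname{rank}A\le k$. Since $A$ is nonnegative, it is block diagonal with the same $k$ blocks as $S$. Each block must then have rank one. Within a block of size $p$ we get $a_{ij}a_{ji}=a_{ii}a_{jj}=p^{-2}$ and $a_{ij}+a_{ji}=2/p$. Hence $A=S$. ∎

## 6. Proof of Theorem 2

For $-1<c\le0$ put
$$X_c=\Big(1+\frac cn\Big)\Big(E+\frac c{2+c}(e_1-e_2)(e_1-e_2)^{\mathsf T}\Big)\in\mathcal N.$$
Then
$$\ell_c(X_c)=n(n+c)\Big(\log\Big(1+\frac cn\Big)-1\Big)+2(1+c)\log\frac{2+2c}{2+c}+2\log\frac2{2+c},$$
and the derivative of this expression is $d(X_c)$.

**The symmetric problem.** Let $c=-\gamma$ with $0<\gamma<1$, and let $X$ maximize $\ell_c$ on $\mathcal N$. We show that $d(X)\ge d(X_c)$.

If $f$ is a unit eigenvector of $Z$ with eigenvalue $\lambda\ne0$, then (3) gives $\lambda=c-f^{\mathsf T}\Delta f<0$. Thus $X$, which agrees with $Z$ on $\mathbf 1^\perp$, is negative semidefinite there. Since $X\in\mathcal N$ and $X\mathbf 1=(n+c)\mathbf 1$, we can write
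$$X=(1+c/n)(E-\xi\xi^{\mathsf T}),\qquad\sum_i\xi_i=0,\qquad|\xi_i|<1.$$
The inequality to be proved is therefore
$$\prod_i(1-\xi_i^2)\ge\Big(1-\frac\gamma{2-\gamma}\Big)^2. \tag{18}$$

It is strict if $\xi=0$. Otherwise $\xi$ lies in the range of $X$, so $G\xi=0$, with $G$ as in the proof of Lemma 3. Since $\sum_j\xi_j=0$, this says
$$\sum_j\frac{\xi_j}{1-\xi_i\xi_j}=\frac{\gamma\xi_i}{1-\xi_i^2}.$$
Subtract $\sum_j\xi_j=0$ from the left side. We find that every nonzero coordinate of $\xi$ solves
$$\sum_j\xi_j^2\,\frac{1-\tau^2}{1-\tau\xi_j}=\gamma,\qquad-1<\tau<1. \tag{19}$$
The second derivative of $(1-\tau^2)/(1-\tau\xi_j)$ is $-2(1-\xi_j^2)/(1-\tau\xi_j)^3<0$. So (19) has at most two solutions. A similar two-value reduction appears in [3] for the original $4\times4$ problem.

It follows that $\xi$ has $p$ coordinates equal to some $\alpha>0$, has $p'$ coordinates equal to some $-\beta<0$, and is otherwise zero. Here $p\alpha=p'\beta$. Put $N=p+p'$. Equation (19) at $\tau=\alpha$ reads $p\alpha(\alpha+\beta)=\gamma(1+\alpha\beta)$. Hence
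$$p\alpha^2=\frac{\gamma p'}{N-\gamma}<1,\qquad p'\beta^2=\frac{\gamma p}{N-\gamma}<1.$$
Using Bernoulli's inequality, then $pp'\ge N-1$, and then $N\ge2$, we get
$$\begin{aligned}\prod_i(1-\xi_i^2)&\ge\Big(1-\frac{\gamma p'}{N-\gamma}\Big)\Big(1-\frac{\gamma p}{N-\gamma}\Big)\\&\ge(1-\gamma)\Big(1-\frac{\gamma^2}{(N-\gamma)^2}\Big)\ge\Big(1-\frac\gamma{2-\gamma}\Big)^2.\end{aligned}$$
This proves (18). Equality forces $N=2$ and $\alpha^2=\beta^2=\gamma/(2-\gamma)$. By Lemma 4, the maximizers of $\ell_c$ on $\mathcal N$ are exactly the simultaneous permutations of $X_c$.

**The rank-two problem.** Let $A$ be a maximizer in Theorem 2; one exists by compactness. Its entries are positive.

Dividing each row by its sum preserves the rank and the total sum. By AM–GM it strictly increases $L_{s,t}$ unless all row sums are already one. The same holds for columns, so $A$ is doubly stochastic, as in [3, Lemma 1].

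Hence $A-J_n$ has rank at most one, and its symmetric part has at most one negative eigenvalue. Since $J_n$ is positive semidefinite, the same is true of $S=(A+A^{\mathsf T})/2$.

Take $c=s/t-1$, so that $(n+c)S\in\mathcal N$. By AM–GM and (16),
$$L_{s,t}(A)\le L_{s,t}(S)\le L_{s,t}\big(X_c/(n+c)\big).$$
The matrix $X_c/(n+c)$ is the matrix of Theorem 2 with $\{i,j\}=\{1,2\}$, and it has rank two. So both inequalities are equalities. Therefore $A=S$, and $A$ is a simultaneous permutation of $X_c/(n+c)$. All these permutations give the same value of $L_{s,t}$. ∎
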